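# Lifting minimal resolutions of monomial ideals beyond the rigid case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mapes proved that certain minimal cellular resolutions lift to larger lcm-lattices with the same total Betti numbers. Clark and Mapes extended this to rigid ideals. We give a necessary and sufficient condition for lifting, valid for every monomial ideal and every homogeneous basis of its minimal resolution. We deduce a lifting theorem under a checkable hypothesis strictly weaker than rigidity, and use it to disprove the lattice form of the Clark–Mapes conjecture on rigid deformations. Deciding whether a given resolution always lifts is coNP-complete. Deciding whether the larger lattice has any minimal CW-resolution is algorithmically impossible, although one always exists in at most five variables.

## 1. Introduction

Fix a field $k$ and put $E=\{1,\dots,n\}$. Let $\mathcal L(n)$ be the set of families of subsets of $E$ that are closed under intersection and contain $\emptyset$, $E$ and all singletons. Ordered by inclusion, this is Phan's lattice of finite atomic lattices [Ph, M]. For $P\in\mathcal L(n)$, let $\operatorname{cl}_P(A)$ be the smallest member of $P$ containing $A$.

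Let $I$ be a monomial ideal in a polynomial ring $R$ over $k$, with minimal generators $m_1,\dots,m_n$. Put $m_A=\operatorname{lcm}(m_i:i\in A)$. The lcm-lattice of $I$ consists of the sets $A$ such that $m_i\mid m_A$ only for $i\in A$. Every $P$ arises in this way, for example from $m_i=\prod_{B\in P,\ i\notin B}x_B$.

Up to relabeling, the minimal resolution of $R/I$ depends only on $P$ [GPW]. We therefore speak of the minimal resolution, the total Betti numbers $\beta_i(P)$ and the projective dimension of $P$, always meaning those of $R/I$. Call $Q$ a *Betti-preserving deformation* of $P$ if $Q\ge P$ and $\beta_i(Q)=\beta_i(P)$ for all $i$.

### Previous results

Minimal resolutions descend from such a $Q$ to $P$ [GPW]. The results that Mapes calls the main results of [M] go in the opposite direction.

- If $P$ is resolved by its Scarf complex, that complex resolves every Betti-preserving deformation [M, Proposition 6.4].
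- If $P$ is the augmented face lattice of an acyclic regular CW-complex $X$, then $X$ resolves each Betti-preserving *cover* of $P$ satisfying an extra condition on multigraded Betti numbers [M, Proposition 6.6].

Mapes expected these to be "instances of a much stronger result". The strongest extension I know is due to Clark and Mapes [CM1, §3]. It contains both statements and says that the minimal resolution lifts whenever $P$ is *rigid*. Rigid means that in each homological degree the multidegrees of the basis elements are distinct and pairwise incomparable.

The other theme of [M], coordinatization, has been developed in [IKM, MP, HW] and is not treated here.

### Definitions

A *frame* [PV] is a finite complex $U$ of finite-dimensional $k$-vector spaces with chosen bases, whose elements we call *cells*. There is one cell $1$ in degree $0$. The cells in degree $1$ are $e_1,\dots,e_n$, with $\partial e_i=1$. We require every cell of positive degree to have nonzero boundary.

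The *support* of a chain is the union of the supports of the cells occurring in it. Here $\operatorname{supp}1=\emptyset$, $\operatorname{supp}e_i=\{i\}$, and $\operatorname{supp}e=\operatorname{supp}\partial e$ in higher degrees. Let $U_A$ be the subcomplex spanned by the cells with support in $A$.

For example, a regular CW-complex $X$ with vertex set $E$ gives a frame, with its $j$-cells in degree $j+1$. Supports are then vertex sets, and $U_A$ is the augmented chain complex of the induced subcomplex $X_A$.

The *$P$-label* of a cell is $\ell_P(e)=\operatorname{cl}_P(\operatorname{supp}e)$. We call $U$ a *minimal frame for $P$* if giving each $e$ the multidegree $m_{\ell_P(e)}$ produces a minimal resolution of $R/I$. Every homogeneous basis of the minimal resolution arises this way, up to scaling. We say that $U$ *lifts* to $Q\ge P$ if it is also a minimal frame for $Q$.

Let $U$ be a minimal frame for $P$, let $\emptyset\ne A\subseteq E$, and put $p=\operatorname{cl}_P(A)$. Let $N_A$ be the span of the cells of label $p$ whose support is not contained in $A$. Define a map of degree $+1$,
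$$\theta_A:H(U_A)\longrightarrow N_A,$$
by writing a cycle as $\partial c$ with $c\in U_p$ and projecting $c$ to $N_A$. Section 2 checks that this is well defined.

- The set $A$ is *critical* if $U_A$ is not exact, but $U_{A\cap q}$ is exact for all $q\in P$ with $\emptyset\neq A\cap q\ne A$.
- It is an *obstruction* if it is critical and $\theta_A$ is injective.
- A cell $e$ of degree at least $2$ is *taut* if $\operatorname{supp}e\subseteq\operatorname{supp}\partial c$ for every chain $c\in U_{\ell_P(e)}$ in which $e$ occurs. The frame is taut if all these cells are.

### New results

**Theorem A (exact criterion).** *Let $U$ be any minimal frame for any $P\in\mathcal L(n)$.*

1. *If $A$ is critical and $P[A]=P\cup\{A\cap q:q\in P\}$, then*
$$\sum_i\bigl(\beta_i(P[A])-\beta_i(P)\bigr)t^i=(1+t)\sum_i\dim(\ker\theta_A)_i\,t^{i+1}.$$
2. *$U$ lifts to a given Betti-preserving deformation $Q$ if and only if no member of $Q$ is an obstruction.*
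3. *$U$ lifts to every Betti-preserving deformation if and only if it has no obstruction.*

**Theorem B (taut frames lift).** *Let $U$ be a minimal frame for $P$.*

1. *If $U$ is taut, it lifts to every Betti-preserving deformation and remains taut there.*
2. *Suppose only that the cells of degrees $2,\dots,r$ are taut, that $Q\ge P$, and that $\beta_j(Q)=\beta_j(P)$ for $j\le r$. Then $U$, with its $Q$-labels, gives the minimal resolution of $Q$ in homological degrees at most $r$.*
3. *If $P$ is rigid, then $U$ is taut. There are also taut frames with arbitrarily large multigraded Betti numbers.*

Thus Theorem B strictly contains the lifting theorems of [M] and [CM1]. The next result shows that it covers lattices which cannot even be deformed to rigid ones.

Clark and Mapes conjectured that an ideal admits a *rigid deformation* if it is minimally resolved by a regular CW-complex with the intersection property [CM2, Conjecture 2.13]. The intersection property means that any nonempty intersection of two closed cells is a closed cell. A rigid deformation is a rigid ideal whose resolution can be relabeled to resolve the given ideal minimally. The relabelings they use come from relations in $\mathcal L(n)$ and from isomorphisms of *Betti posets*, the posets of elements carrying a nonzero Betti number.

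**Theorem C.** *There is a $P\in\mathcal L(10)$ that is minimally resolved by a taut three-dimensional regular CW-complex with the intersection property, and from which no finite sequence of Betti-preserving deformations and Betti poset isomorphisms leads to a rigid lattice.*

This disproves the conjecture with "relabeling" understood as above. If arbitrary reassignments of multidegrees were allowed instead, the conjecture would be immediate from [M, Proposition 6.5].

Tautness is tested by one linear system for each pair $(e,v)$ with $v\in\operatorname{supp}e$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time condition is both necessary and sufficient for lifting:

**Theorem D.** *Fix a prime field. Given $P$ as a list of sets and a minimal frame as a list of matrices, deciding whether the frame lifts to every Betti-preserving deformation is coNP-complete. This holds even for two-dimensional simplicial complexes.*

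Finally, one may ask only that $Q$ be minimally resolved by *some* CW-complex, not necessarily regular. Velasco [V] found ideals with no minimal CW-resolution. The problem of determining which ideals have one is noted as open in [Cl, §6].

**Theorem E.**

1. *A lattice has a minimal CW-resolution if its projective dimension is at most $3$, or if every component of every open interval $(\emptyset,A)$ has free fundamental group. In particular, every monomial ideal in at most five variables has one.*
2. *There is a computable sequence of Betti-preserving covers $P_r<Q_r$ of projective dimension $4$, with each $P_r$ minimally resolved by a simplicial complex, such that no algorithm decides which $Q_r$ have a minimal CW-resolution.*

So cellularity does not lift in general, and the existence of a minimal CW-resolution of a monomial ideal is undecidable. In three variables, minimal cellular resolutions were constructed by Miller [Mi].

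## 2. Preliminaries

Homology and acyclicity are taken over $k$ unless stated otherwise. We use the following standard criterion [BS, PV].

**Exactness criterion.** Let $W$ be a based complex that agrees with a frame in degrees $0$ and $1$. Give its cells labels in $P$, with $\ell(1)=\emptyset$, $\ell(e_i)=\{i\}$, all other labels nonempty, and $\ell(e')\subseteq\ell(e)$ whenever $e'$ occurs in $\partial e$. Let $W_{\le A}$ be the span of the cells with label contained in $A$. The homogenization of $W$ resolves $R/I$ if and only if $W_{\le A}$ is exact for every nonempty $A\in P$.

In that case $\operatorname{Tor}^R(R/I,k)$ is the homology of $(W,\bar\partial)$, where $\bar\partial e$ keeps only the terms of $\partial e$ with label $\ell(e)$. The resolution is minimal exactly when $\bar\partial=0$.

In a minimal resolution, the multidegree of a basis element of degree at least $2$ is the lcm of the multidegrees in its boundary. Otherwise that boundary would be a variable times a cycle, and not a minimal syzygy. This is why every homogeneous basis comes from a minimal frame.

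For $Q\ge P$ we have $\ell_P(e)=\operatorname{cl}_P(\ell_Q(e))$. The criterion therefore gives two facts.

- **(F1)** A minimal frame for $Q$ resolves $P$, so $\beta_i(P)\le\beta_i(Q)$.
- **(F2)** A minimal frame $U$ for $P$ lifts to $Q$ if and only if $U_A$ is exact for all nonempty $A\in Q$. Minimality is automatic, since equal $Q$-labels imply equal $P$-labels.

If $U$ is minimal for $P$ and $\emptyset\ne p\in P$, every cycle of $U_p$ is a boundary in $U_p$. Hence:

- **(F3)** No cell of label $p$ occurs in a cycle of $U_p$.

By (F3), the projection defining $\theta_A$ is independent of the choice of $c$. It vanishes on boundaries of $U_A$, for which we may take $c\in U_A$. So $\theta_A$ is well defined.

## 3. Proof of Theorem A

**(1)** The family $P[A]$ belongs to $\mathcal L(n)$. Since $U_A$ is not exact, $A\notin P$, and so $p=\operatorname{cl}_P(A)$ strictly contains $A$.

Choose homogeneous cycles $z_j$ representing a basis of $H(U_A)$, and chains $c_j\in U_p$ with $\partial c_j=z_j$. The $z_j$ have positive degree because $A\ne\emptyset$. Form $W$ by adjoining to $U$ cells $u_j,w_j$ with
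$$\partial u_j=z_j,\qquad \partial w_j=u_j-c_j.$$
Label $u_j$ by $A$, label $w_j$ by $p$, and give the old cells their $P[A]$-labels.

We check that $W_{\le B}$ is exact for each nonempty $B\in P[A]$.

- If $B\not\supseteq A$, then $W_{\le B}=U_B$. This is exact, either because $B\in P$ or because $A$ is critical.
- If $B=A$, then $W_{\le B}$ is $U_A$ together with the cells $u_j$, which kill a basis of its homology.
- If $B\supsetneq A$, then $B\in P$ and $B\supseteq p$. The complex $U_B$ is exact, and $W_{\le B}/U_B$ is a direct sum of exact complexes $kw_j\to ku_j$.

Thus $W$ resolves $P[A]$, and it remains to compute $\bar\partial$. It vanishes on $U$, as in (F2).

An old cell with new label $A$ has $P$-label $p$, so by (F3) it does not occur in $z_j$. Hence $\bar\partial u_j=0$.

An old cell has new label $p$ exactly when it has $P$-label $p$ and its support is not contained in $A$. Hence $\bar\partial w_j=-\theta_A[z_j]$.

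Each basis element of $H_i(U_A)$ contributes new cells in degrees $i+1$ and $i+2$. Taking homology for $\bar\partial$ lowers the dimension in each of these two degrees by the rank of $\theta_A$ on $H_i(U_A)$. This proves the formula.

**(2)** If $Q$ contains an obstruction, then $U$ does not lift, by (F2).

Conversely, suppose $U$ does not lift. Choose a minimal nonempty $A\in Q$ with $U_A$ not exact. All sets $A\cap q$ with $q\in P$ lie in $Q$, so $A$ is critical and $P\le P[A]\le Q$. By (F1), $P[A]$ has the same Betti numbers as $P$. By (1), $\theta_A$ is injective.

**(3)** If there is no obstruction, apply (2). If $A$ is an obstruction, then by (1) $P[A]$ is a Betti-preserving deformation, and $U$ does not lift to it. ∎

## 4. Proof of Theorem B

**(1)** Let $z=\partial c$ be a cycle of $U_A$ of positive degree, with $c\in U_p$ and $p=\operatorname{cl}_P(A)$. By tautness, every cell of label $p$ in $c$ has support in $\operatorname{supp}z\subseteq A$. So every $\theta_A$ is zero and there is no obstruction. Theorem A gives the lifting. Tautness persists because $U_{\ell_Q(e)}\subseteq U_{\ell_P(e)}$.

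**(2)** Let $V$ be a minimal frame for $Q$. By exactness we can construct, cell by cell, chain maps $\varphi:U\to V$ and $\psi:V\to U$ that are the identity in degrees $0,1$ and satisfy
$$\varphi(U_A)\subseteq V_A\quad(A\in Q),\qquad \psi(V_p)\subseteq U_p\quad(p\in P).$$

The composite $\psi\varphi$ homogenizes to an endomorphism of the minimal resolution of $P$ lifting the identity. It is therefore an automorphism, and its inverse also preserves each $U_p$. Composing $\psi$ with that inverse, we may assume $\psi\varphi=\mathrm{id}$. Since the Betti numbers agree in degrees at most $r$, the maps $\varphi$ and $\psi$ are mutually inverse in those degrees.

We claim that $\psi(V_A)\subseteq U_A$ in each degree $j\le r$, for all $A\in Q$. We use induction on $j$, and for fixed $j$ induction on $|A|$. The cases $j\le1$ and $A=\emptyset$ are clear.

Let $y\in V_A$ have degree $j\ge2$. Put $p=\operatorname{cl}_P(A)$ and $c=\psi(y)\in U_p$. By induction, $\partial c=\psi(\partial y)\in U_A$. By tautness, all cells of $P$-label $p$ in $c$ lie in $U_A$. We can therefore write
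$$c=c'+c'',\qquad c'\in U_A,\qquad c''\in\sum_{q\in P,\ q\subsetneq p}U_q.$$
Since the subspaces $V_B$ are spanned by cells,
$$\varphi(c'')=y-\varphi(c')\in V_A\cap\sum_{q\subsetneq p}V_q=\sum_{q\subsetneq p}V_{A\cap q}.$$
Each $A\cap q$ here is a member of $Q$ properly contained in $A$. By induction, $c''=\psi\varphi(c'')\in U_A$. This proves the claim.

In degrees at most $r$, both $\varphi$ and its inverse now respect the $Q$-labels. They homogenize to the required isomorphism.

**(3)** If $P$ is rigid, each cell $e$ is the only cell of its degree in $U_{\ell_P(e)}$, so it is taut.

For the second assertion, triangulate a convex $d$-polytope, $d\ge2$, without new vertices and with $f\ge2$ maximal simplices. Call the triangulation $X$. Let $P$ consist of $E$ and the faces of dimension less than $d$. By the exactness criterion, $X$ minimally resolves $P$, and $\beta_{d+1,E}=f$.

A cell of dimension less than $d$ is the only cell of its dimension under its label, so it is taut. Suppose a $d$-simplex containing $v$ occurs in a $d$-chain $c$ with $v\notin\operatorname{supp}\partial c$. The terms of $c$ containing $v$ then give a nonzero $(d-1)$-cycle in the link of $v$. That link is a $(d-1)$-ball, a contradiction. So $X$ is taut. ∎

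**Example: a family in which tautness is necessary.** Let $G$ be a connected simple graph on $n\ge3$ vertices. Let $P$ consist of $\emptyset$, the vertices, the edges and $E$. Minimal frames correspond to bases of the cycle space of $G$.

Suppose such a frame lifts to every Betti-preserving deformation. Then each chordless cycle is, up to a scalar, the boundary of a cell, since otherwise its vertex set is an obstruction. Every cycle $z$ is a linear combination of chordless cycles with vertices in $\operatorname{supp}z$. Its unique filling therefore uses only cells supported there, so the frame is taut.

## 5. Proof of Theorem C

Take ten vertices $o,a,b,b',x_1,x_2,x_3,x_1',x_2',x_3'$. Let $Y$ be the complex on
$$A=\{o,a,b,b',x_1,x_2,x_3\}$$
consisting of the following cells and their faces:

- a bipyramid $\sigma$ with apexes $a,b$ and equator $x_1,x_2,x_3$, regarded as a single $3$-cell with six boundary triangles;
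- the tetrahedron $\tau=oax_1x_3$;
- the triangle $obx_2$;
- the triangles $b'ox_1$, $b'x_1x_2$ and $b'ox_2$.

Obtain $Y',A',\sigma'$ by interchanging $b$ with $b'$ and each $x_i$ with $x_i'$. Put $X=Y\cup Y'$ and $Z=A\cap A'=\{o,a,b,b'\}$. Then $X_A=Y$ and $X_{A'}=Y'$. The intersection $X_Z=Y\cap Y'$ is the tree with edges $oa,ob,ob'$.

A proper subset of the vertices of $\sigma$ spans a face of $\sigma$ unless it contains $\{a,b\}$ or $\{x_1,x_2,x_3\}$. No other cell contains either set. The same holds for $\sigma'$, and all remaining cells are simplices. So $X$ has the intersection property.

The union $\sigma\cup\tau$ is a ball. The triangle $obx_2$ meets it in the edge $bx_2$ and the separate vertex $o$. Therefore
$$X_{A\setminus\{b'\}}\simeq S^1,\tag{$*$}$$
with generator the cycle $o,x_1,x_2$. The three triangles through $b'$ cone off this cycle. Hence $Y$, $Y'$ and $X$ are acyclic.

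Let $P$ consist of $\emptyset$, the vertex sets of the simplices of $X$, and $Z,A,A',E$. This family is closed under intersection, and each nonempty member induces an acyclic subcomplex. Simplices are labeled by their vertex sets, while $\sigma$ and $\sigma'$ have labels $A$ and $A'$. So $X$ minimally resolves $P$.

The simplices are taut. The only $3$-cells of $X_A$ are $\sigma$ and $\tau$. They share one triangle, and the other five triangles of $\sigma$ cover all its vertices. Thus $\sigma$ is taut, and by symmetry so is $\sigma'$.

Let $Q$ be any Betti-preserving deformation of $P$. By Theorem B, $X$ minimally resolves $Q$. Put $C=\ell_Q(\sigma)\subseteq A$.

The set $C\cap Z$ belongs to $Q$ and contains $a$ and $b$. Its induced subcomplex is connected, so $o\in C$. Since $X_C$ is acyclic, $(*)$ now forces $b'\in C$. Hence $\ell_Q(\sigma)=A$, and likewise $\ell_Q(\sigma')=A'$.

So $Q$ has the same Betti poset as $P$. It is not rigid, because the label of the $3$-cell $\tau$ is contained in that of $\sigma$.

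Finally, suppose a finite atomic lattice $L$ has Betti poset isomorphic to that of $P$. The Betti poset contains the atoms, and each element is determined by the atoms below it. After renumbering atoms, $L$ therefore contains all the simplices and the sets $A,A'$. Closure under intersection gives $L\ge P$. Isomorphic Betti posets give equal total Betti numbers [CM2, Theorem 2.1; TV]. So $L$ is itself a Betti-preserving deformation of $P$.

Up to renumbering, the Betti-preserving deformations of $P$ thus form a class closed under both operations, and none of them is rigid. ∎

## 6. Proof of Theorem D

Whether a given set is an obstruction can be checked by linear algebra in polynomial time. By Theorem A, the problem is in coNP.

For hardness we reduce from 3-SAT, using the idea of paths with forbidden pairs [GMO]. Given clauses $C_1,\dots,C_r$, form a graph $G$ with vertices $u_0,\dots,u_r$ and one further vertex for each occurrence of a literal. Join each occurrence in $C_j$ to $u_{j-1}$ and $u_j$. Also add the edge $u_0u_r$.

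Let $X$ be the cone over the one-dimensional complex $G$, with apex $v$, and put $\sigma=\{v,u_0,u_r\}$. Let $P$ consist of:

- the whole vertex set $E$;
- all faces of $X$ other than $\sigma$;
- the sets $\{v,a,b\}$, where $a,b$ are occurrences of complementary literals.

This family is closed under intersection, and each nonempty member induces a simplex or a cone. Every face is its own label, except that $\sigma$ has label $E$. So $X$ minimally resolves $P$. We show that it has an obstruction exactly when the formula is satisfiable.

Suppose $A$ is an obstruction. Then $v\notin A$ and $A$ is not a face, since $X_A$ is not acyclic. As $N_A\ne0$, it follows that $\operatorname{cl}_P(A)=E$ and $N_A=k\sigma$.

The set $A$ contains no complementary pair $a,b$. Otherwise $A\cap\{v,a,b\}=\{a,b\}$ would be a proper subset of $A$ inducing a disconnected complex, contrary to criticality.

A $1$-cycle $z$ of $G$ is filled by its cone. So $\theta_A[z]\ne0$ exactly when $z$ uses the edge $u_0u_r$. Since $\theta_A\neq 0$, the set $A$ contains a path from $u_0$ to $u_r$ avoiding that edge. This path selects a literal from every clause, with no two complementary. The formula is therefore satisfiable.

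Conversely, given a satisfying assignment, let $A$ consist of all the $u_j$ and one true literal from each clause. Then $X_A$ is a circle through $u_0u_r$. Its intersections with the members of $P$ other than $E$ are simplices or empty. Also $\operatorname{cl}_P(A)=E$, and $\theta_A$ sends the generator to $\pm\sigma$. So $A$ is an obstruction. ∎

## 7. Proof of Theorem E

We use CW-resolutions in the sense of [BW, V]. A *minimal CW-resolution* of $Q$ is a finite CW-complex $Z$ with vertex set $E$ and cell labels in $Q\setminus\{\emptyset\}$, where vertex $i$ has label $\{i\}$. For each nonempty $A\in Q$, the cells with label contained in $A$ must form an acyclic subcomplex $Z_{\le A}$. The resulting free resolution must be minimal. Define $Z_{<A}$ similarly, using proper containment.

Let $\Delta_B$ be the full simplex on $B$, and put
$$\Gamma_A=\bigcup_{B\in Q,\ B\subsetneq A}\Delta_B.$$
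By the crosscut theorem, $\Gamma_A$ is homotopy equivalent to the open interval $(\emptyset,A)$. By [GPW], $\beta_{i,A}=\dim\tilde H_{i-2}(\Gamma_A)$. Minimality therefore means that
$$\#\{j\text{-cells with label }A\}=\dim\tilde H_{j-1}(\Gamma_A)\quad\text{for all }j,A.\tag{$**$}$$

**Lemma 1.** *Let $D$ be a down-closed subset of $Q\setminus\{\emptyset\}$. Let $Z$ be a finite CW-complex labeled by $D$, such that each $Z_{\le B}$ with $B\in D$ is an acyclic subcomplex with vertex set $B$. Then there is a map*
$$g:Z\to\bigcup_{B\in D}\Delta_B$$
*inducing an isomorphism on homology. If all $Z_{\le B}$ are simply connected, $g$ also induces a bijection on components and isomorphisms on their fundamental groups.*

*Proof.* Simplices are contractible. So we can define $g$ cell by cell, fixing vertices, with $g(Z_{\le B})\subseteq\Delta_B$.

Induct on $|D|$, and let $B$ be maximal in $D$. The source and the target are each the union of the part indexed by $D\setminus\{B\}$ and the part indexed by $\{C\subseteq B\}$. These meet in the part indexed by $\{C\subsetneq B\}$.

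The assertions hold on the first part and on the intersection by induction, and on the second part by hypothesis. Now apply Mayer–Vietoris, and van Kampen's theorem for fundamental groupoids with the vertices as base points. ∎

**Lemma 2.** *Every component of a simplicial complex with at most five vertices has free fundamental group.*

*Proof.* Pass to the $2$-skeleton, and add isolated vertices to reach five. If four vertices carry all four triangles, delete one of these triangles. If an edge lies in exactly one triangle, collapse that triangle through the edge. Neither move changes the fundamental groups, so assume that neither applies.

Let $H$ be the graph whose edges are the complements of the remaining triangles. No three vertices span exactly one edge of $H$, so $H$ is complete multipartite. No vertex has degree four, so every part has at least two vertices.

Thus $H$ is edgeless or equals $K_{2,3}$. In the first case the complex is a graph. In the second it is the boundary sphere of a bipyramid, possibly with one extra edge. ∎

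### Proof of (1)

We build $Z$ by treating the nonempty members of $Q$ in order of size, starting with the vertices. This is a topological counterpart of the algebraic construction in [Ch].

Let $|A|\ge2$. By Lemma 1, the complex $Z_{<A}$ already built has the homology of $\Gamma_A$. We make it acyclic by attaching cells of label $A$ along cellular maps. First connect its components with $\dim\tilde H_0(\Gamma_A)$ edges.

Attaching $(j+1)$-cells along spheres that form a basis of $H_j$ kills $H_j$ and leaves the other homology groups unchanged. So it suffices to find such spheres for each $j\ge1$ in turn. The counts $(**)$ will then hold.

If the projective dimension is at most $3$, only $H_1$ remains. It has a basis represented by loops, and we are done.

Under the hypothesis on fundamental groups, we also maintain that every $Z_{\le B}$ is simply connected. By Lemma 1, the connected complex just obtained has free fundamental group. Attach $2$-cells along a free basis. This is also a basis of $H_1$, and the result is simply connected.

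Now suppose the current complex $T$ is simply connected and $\tilde H_i(T;k)=0$ for $i<j$, where $j\ge2$. Its reduced integral homology groups below degree $j$ are then finite, of order invertible in $k$. By Serre's Hurewicz theorem modulo this class of groups [S], the cokernel of $\pi_j(T)\to H_j(T;\mathbb Z)$ lies in the same class.

Hence spheres span $H_j(T;k)=H_j(T;\mathbb Z)\otimes k$. Choose a basis among them, attach cells, and continue. This completes the construction.

Finally, suppose the ideal has at most five variables. A nonempty $B\subseteq A$ is a face of $\Gamma_A$ exactly when $m_B\ne m_A$. Thus $\Gamma_A$ is the union of the simplices
$$\{i\in A:\deg_xm_i<\deg_xm_A\},$$
one for each variable $x$. By the nerve theorem, it is homotopy equivalent to a complex with at most five vertices. Lemma 2 applies. ∎

### Proof of (2)

We use a theorem of Collins and Miller [CoM], in the form given by Bridson [Br, §§3.1–3.2]:

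> There is a computable sequence of finite presentations, each with more relators than generators, of groups $G_r$ without nontrivial finite quotients, with the following properties. If $G_r\ne1$, the presentation complex is aspherical. No algorithm decides which $G_r$ are trivial.

These finitely generated groups have no nontrivial finite quotients, so they are perfect. Let $K$ be a triangulation of the $r$th presentation complex. Then $H_1(K;\mathbb Z)=0$. By the Euler characteristic, $H_2(K;\mathbb Z)=\mathbb Z^b$ with $b>0$.

**Step 1: a map to a wedge of spheres.** Let $S$ be a wedge of $b$ boundaries of tetrahedra. Collapsing the $1$-skeleton maps $K$ to a wedge of $2$-spheres. On $H_2$ it induces the inclusion $H_2(K;\mathbb Z)\subseteq C_2(K;\mathbb Z)$. This inclusion splits, because its cokernel embeds in the free abelian group $C_1(K;\mathbb Z)$.

Realize a splitting by a map between wedges of spheres. We obtain a map $f:K\to S$ that is an isomorphism on integral homology. After subdividing $K$ we may take $f$ simplicial. Such a subdivision and map can be found by exhaustive search.

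**Step 2: the mapping cylinder.** Order the vertices of $K$ as $w_1<\dots<w_N$. Let $Y$ be the simplicial mapping cylinder of $f$. Its vertex set $E$ is the disjoint union of those of $K$ and $S$. Its faces are those of $S$, together with all subsets of
$$\{v_0,\dots,v_i\}\cup f(\{v_i,\dots,v_j\}),$$
where $v_0<\dots<v_j$ is a face of $K$ and $0\le i\le j$. Then $\dim Y\le3$, and $K$ and $S$ are induced subcomplexes.

Let $\rho_t$ send $w_h$ to $f(w_h)$ for $h>t$ and fix all other vertices. For every face $F$ of $Y$, the set $\rho_t(F)\cup\rho_{t-1}(F)$ is a face. Hence $\rho_N=\mathrm{id}$ is homotopic to the retraction $\rho_0$ onto $S$, which extends $f$. So $S\subseteq Y$ is a homotopy equivalence, and $K\subseteq Y$ is a homology isomorphism.

**Step 3: the two lattices.** Let $P_r$ consist of $E$ and the faces of $Y$. Let $X$ be $Y$ with the $b$ tetrahedra bounded by $S$ filled in. Then $X$ is contractible and minimally resolves $P_r$, with the new tetrahedra labeled $E$. The projective dimension is $4$.

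Let $A$ be the vertex set of $K$. It is critical, because $X_A=K$ and its intersections with faces of $Y$ are faces. The map $\theta_A$ is the composite of the isomorphisms
$$H_2(K)\cong H_2(Y)\cong H_3(X,Y).$$
By Theorem A(1), $Q_r=P_r[A]=P_r\cup\{A\}$ is a Betti-preserving cover of $P_r$.

**Step 4: $Q_r$ has a minimal CW-resolution exactly when $G_r=1$.** In $Q_r$ we have $\Gamma_A=K$ and $\Gamma_E=Y\cup\Delta_A$. The latter is simply connected by van Kampen's theorem. Every other $\Gamma_B$ is the boundary of a simplex. If $G_r=1$, part (1) therefore gives a minimal CW-resolution.

Suppose $G_r\ne1$ and $Z$ is a minimal CW-resolution of $Q_r$. We use non-spherical homology as an obstruction, an idea due to Velasco [V].

By $(**)$, the cells of label $A$ are exactly $b$ cells of dimension $3$. Since $Z_{\le A}$ is acyclic, their attaching maps $S^2\to Z_{<A}$ span $H_2(Z_{<A})$. Lemma 1 gives a homology isomorphism $Z_{<A}\to K$. So maps $S^2\to K$ span $H_2(K;k)=k^b\ne0$. This contradicts $\pi_2(K)=0$.

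The construction of $P_r$ and $Q_r$ is effective. An algorithm deciding which $Q_r$ have a minimal CW-resolution would therefore decide which $G_r$ are trivial. ∎
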